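# Compactness theorems for the Haydys–Witten equations and for SL(2;ℂ) Yang–Mills connections in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper describes sequences of SO(3) solutions to the 5-dimensional Haydys–Witten equations on the product of a rectangle with a closed 3-manifold. The energy is assumed bounded, but the Higgs field is not. Convergence can fail in only two ways: the Higgs field diverges along a ℤ/2 harmonic 1-form on the 3-manifold, or instantons bubble along parallel lines. The second failure does not occur for Floer trajectories of bounded energy. These results come from a compactness theorem for SL(2;ℂ) Yang–Mills connections that holds in every dimension greater than three.

## 1. Introduction

Theorem 1.1 below carries Taubes's SL(2;ℂ) compactness theorem [T1] from dimension four to all higher dimensions. Theorems 1.2 and 1.3 apply it to the 5-dimensional equations on which Witten's gauge theoretic approach to Khovanov homology [W] and Haydys's Fukaya–Seidel category [Hay] are based.

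### a) The equations

Let $X$ be a connected Riemannian manifold of dimension $n\ge4$ and let $P\to X$ be a principal SO(3) bundle. Its adjoint bundle $\mathfrak g_P$ has fiber $\mathfrak{su}(2)$, with the inner product $-\frac12\operatorname{trace}(\xi\xi')$.

A *pair* $(A,a)$ consists of a connection on $P$ and a $\mathfrak g_P$-valued 1-form, the Higgs field. Write $F$ for the curvature of $A$ and $\nabla$ for its covariant derivative. Put $Q=a\wedge a$, so that $Q_{ij}=[a_i,a_j]$ in an orthonormal frame. The complex connection $A+ia$ has curvature $\mathcal F=F-Q+i\,d_Aa$. The *energy density* is
$$\mathfrak e=|F-Q|^2+|d_Aa|^2+|d_A^*a|^2. \tag{1.1}$$
Its integral is the augmented complex Yang–Mills functional of Gagliardo and Uhlenbeck [GU]. By (2.1) below, the Euler–Lagrange equations are
$$\nabla_j\nabla_ja_i=[a_j,Q_{ij}]+\mathrm{Ric}_{ij}a_j,\qquad \nabla_jF_{ji}=[a_j,\nabla_ia_j]. \tag{1.2}$$
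When $n=4$, solutions of the Kapustin–Witten equations obey (1.2); see (2.5) and (3.28) in [T1].

Now take $X=I\times J\times M$ with the product metric. Here $I$ and $J$ are open intervals with coordinates $s$ and $y$, and $M$ is a closed, connected, oriented 3-manifold. Require $a$ to have no $ds$ or $dy$ component, and write
$$F=F_{sy}\,ds\wedge dy+ds\wedge F_s+dy\wedge F_y+F_M.$$
Let $*$ be the Hodge star of $M$ and let $d_M$ be the part of $d_A$ along $M$. The *Haydys–Witten equations* are
$$F_s+*F_M=\nabla_ya+*Q,\qquad F_y=*d_Ma-\nabla_sa,\qquad F_{sy}=d_A^*a. \tag{1.3}$$
Section 6a shows that they imply (1.2).

For a vector $e$ tangent to $I\times J$, let $\mathcal F_e=F_e+i\nabla_ea$ be the part of $\iota_e\mathcal F$ along $M$. Set $\mathcal B=*(F_M-Q)+i*d_Ma$. The first two equations in (1.3) say that
$$\mathcal F_s+i\mathcal F_y+\overline{\mathcal B}=0. \tag{1.4}$$
The complex Chern–Simons invariant of the slices defines, up to a constant, a function $\mathfrak{cs}$ on $I\times J$. It is normalized so that $\partial_e\mathfrak{cs}=\int_M\langle\mathcal F_e,\mathcal B\rangle$, the pairing being complex bilinear. Given an angle $\theta$, put
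$$e_1=\cos\theta\,\partial_s+\sin\theta\,\partial_y,\qquad e_2=-\sin\theta\,\partial_s+\cos\theta\,\partial_y,\qquad W=\operatorname{Im}(e^{i\theta}\mathfrak{cs}).$$
Solutions with $\iota_{e_1}\mathcal F=0$ are gradient lines of $W$. They are the Kapustin–Witten solutions in (1.6) of [T1]. Other solutions serve as Floer trajectories between these, with $e_1$ the time direction. The angle used for Khovanov homology is $\theta=0$.

### b) Earlier compactness theorems

The case $a=0$ of (1.2) is the Yang–Mills equation. Its compactness theory is due to Uhlenbeck [U] in dimension four. In higher dimensions it is due to Nakajima [N] and Tian [Ti], and rests on Price's monotonicity formula [Pr].

A bounded Higgs field is a lower order term in that theory. Gagliardo and Uhlenbeck [GU] posed the problem of unbounded Higgs fields, and Taubes resolved it in dimensions three and four [T2], [T1]. Later work treats the Vafa–Witten equations [T4] and generalized Seiberg–Witten equations in dimension three [WZ], and Parker [Pa] strengthened the convergence. He [He] and Chen [Ch] have results on Kähler manifolds which use the holomorphic structure. Fadel and Oliveira [FO] study the related large mass limit of monopoles in dimensions six and seven.

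I know of no earlier compactness theorem for (1.3) that allows an unbounded Higgs field; see [Bl] for the proposed Floer theory. The new difficulty is that an $L^2$ curvature bound is supercritical when $n>4$. A monotonicity formula is then needed, and the usual one for (1.2) concerns an energy that diverges with $a$.

### c) Notions and terminology

*Harmonic* means closed and coclosed. A *ℤ/2 harmonic 1-form* is a triple $(Z,\mathcal I,\nu)$ as follows:

- $Z$ is a closed set of measure zero and $\mathcal I$ is a Euclidean real line bundle on its complement.
- $\nu$ is a nowhere zero, harmonic, $\mathcal I$-valued 1-form on that complement.
- After extension by zero over $Z$, the function $|\nu|$ is locally Hölder continuous and $|\nabla\nu|$ is locally square integrable.

The *density* of a measure $\lambda$ at $p$ is $\lim_{\rho\to0}\rho^{4-n}\lambda(B_\rho(p))$. *Smooth convergence* means $C^\infty$ convergence on compact subsets.

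### d) The compactness theorems

**Theorem 1.1**: *Let $\{(A_m,a_m)\}$ be a sequence of solutions to (1.2). Fix a nonempty open set $U\subset X$ with compact closure, and put $r_m=\max(1,\|a_m\|_{L^2(U)})$. Assume that*
$$\sup_m\int_K\big(\mathfrak e_m+r_m^{-2}|a_m|^2\big)<\infty\quad\text{for each compact }K\subset X. \tag{1.5}$$
*After passing to a subsequence, $\mathfrak e_m\,d\mathrm{vol}$ converges to a Radon measure $\lambda$, and there is a closed set $Z$ with the following properties.*

- *The set $\Theta$ of points in $X-Z$ where $\lambda$ has positive density is closed in $X-Z$ and is $(n-4)$-rectifiable. Moreover $\mathcal H^{n-4}(\Theta\cap K)\le c_0\lambda(K)$ for compact $K$, with $c_0$ depending only on $n$.*
- *There are automorphisms $g_m$ of $P$ over $X-(Z\cup\Theta)$ such that $g_m^*A_m$ converges smoothly there to a connection $A_\Delta$.*

*In addition, one of the following alternatives holds.*

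1) *The sequence $\{r_m\}$ is bounded, $Z$ is empty, and $g_m^*(A_m,a_m)$ converges smoothly on $X-\Theta$ to a solution of (1.2).*

2) *The sequence $\{r_m\}$ diverges and $Z$ belongs to a ℤ/2 harmonic 1-form $(Z,\mathcal I,\nu)$. In this case:*

   a) *There is an isometric, $A_\Delta$-parallel homomorphism $\sigma_\Delta:\mathcal I\to\mathfrak g_P$ over $X-(Z\cup\Theta)$, and $r_m^{-1}g_m^*a_m$ converges smoothly there to $\nu\sigma_\Delta$.*

   b) *The functions $r_m^{-1}|a_m|$ converge to $|\nu|$ uniformly on each compact subset of $X$ that is disjoint from $\Theta$.*

   c) *On $X-(Z\cup\Theta)$, the pull-backs of $\mathcal F_m$ and $d_{A_m}^*a_m$ converge smoothly to $(f+if')\sigma_\Delta$ and $\mu\sigma_\Delta$. The $\mathcal I$-valued forms $f$, $f'$ and $\mu$ extend smoothly to $X-Z$. They obey $df=d^*f=df'=0$ and $d^*f'+d\mu=0$.*

If $X$ is closed and $U=X$, then (1.5) is just a bound on the energy. The same is true for the Haydys–Witten equations, where much more can be said about $Z$ and $\Theta$.

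**Theorem 1.2**: *Let $\{(A_m,a_m)\}$ be a sequence of solutions to (1.3) on $I\times J\times M$ whose energy is bounded on each compact set. Take $U$ to be the product of $M$ with a relatively compact subrectangle. Then Theorem 1.1 applies, and the following hold.*

- *In alternative 2), $(Z,\mathcal I,\nu)$ is the pull-back of a ℤ/2 harmonic 1-form on $M$.*
- *In both alternatives, $\Theta$ is a union of lines $\{s\}\times J\times\{x\}$. Only finitely many of these have $s$ in any given compact subinterval of $I$.*
- *The restriction of $\lambda$ to each such line is $4\pi^2k\,dy$, with $k$ a positive integer.*

Both kinds of degeneration occur. Pull back a diverging sequence of flat connections on $M$ with $d_A^*a=0$, or a concentrating sequence of instantons on $I\times M$.

**Theorem 1.3**: *Take $I=J=\mathbb R$. Fix $E>0$ and an angle $\theta$ with $\cos\theta\ne0$. Consider the solutions to (1.3) that obey*
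$$\int_X|\iota_{e_1}\mathcal F|^2\le E\quad\text{and}\quad\liminf_{t\to\infty}\big(W(z+te_2)-W(z-te_2)\big)\le E\ \text{ for all }z\in\mathbb R^2. \tag{1.6}$$

- *Theorem 1.2 applies to any sequence of such solutions, and $\Theta$ is empty.*
- *Suppose that $M$ has no ℤ/2 harmonic 1-form. Then any such sequence has a subsequence that converges smoothly on all of $X$ modulo automorphisms of $P$. Moreover, $a$, $F$ and each of their covariant derivatives are bounded on $X$ by a number that is independent of the solution.*

The first quantity in (1.6) is the Floer energy of the trajectory. The second is the Chern–Simons difference between the flat connections at the two spatial ends, when these exist. Sun [S] has found metrics without ℤ/2 harmonic 1-forms on every Seifert rational homology sphere over $S^2$ with at most three exceptional fibers.

These are interior theorems. They say nothing about a Nahm pole boundary, which Witten's construction also requires, and they do not describe the connections near $Z$.

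### e) The structure of the set Z

In Theorem 1.2 one has $Z=I\times J\times Z_M$. The zero set $Z_M$ of a ℤ/2 harmonic 1-form on a closed 3-manifold is 1-rectifiable and has finite length. This is due to Taubes [T3] and Zhang [Z]; it is stated in this form as Proposition 7 in [EL]. Thus $Z$ has codimension at least two. See [LPZ] for regularity results in all dimensions. None of these results is used below.

### f) Outline of the proofs

The remaining sections are as follows.

SECTION 2: *The equations relative to a harmonic 1-form*

SECTION 3: *The choice of the harmonic 1-form*

SECTION 4: *The data $Z$, $\mathcal I$ and $\nu$*

SECTION 5: *The set $\Theta$ and the connection $A_\Delta$*

SECTION 6: *The Haydys–Witten equations*

Section 2 measures $a$ against a real harmonic 1-form $h$. The resulting relative energy has a monotonicity formula and a small energy regularity theorem whose constants do not depend on the sizes of $h$ and $a$. This is useful only if the relative energy is bounded. For that, $h$ must approximate $a$ to within $O(1)$ although $|a|$ tends to infinity. Section 3 constructs such an $h$ by iteration. Sections 4 and 5 deduce Theorem 1.1, and Section 6 proves Theorems 1.2 and 1.3.

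The decomposition of $a$ in Section 2 is modeled on the one in Section 4 of [T1]. The difference is that it uses an exactly harmonic form rather than an eigenvector defined by $a$. Once the relative equations are in hand, the arguments for monotonicity and regularity are those of Price and Nakajima.

### g) Conventions

The number $c_0$ depends only on $n$. The number $C$ can also depend on a given compact set and on the sequence, but not on $m$. Both can grow from line to line. Repeated indices are summed, $\Delta=\nabla_j\nabla_j$, and $|F|^2=\sum_{i<j}|F_{ij}|^2$.

A ball of radius 1 is *standard* if the concentric ball of radius 4 has normal coordinates in which the metric is $C^{10}$ close to the Euclidean metric. The required closeness depends only on $n$. Multiplying the metric by a constant, with $A$ and $a$ unchanged, preserves (1.2) and $\rho^{4-n}\int_{B_\rho}\mathfrak e$. Any small ball becomes standard after such a rescaling.

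## 2. The equations relative to a harmonic 1-form

### a) Two identities

The Weitzenböck formula gives, for any pair,
$$\mathfrak e=|F|^2+|\nabla a|^2+|Q|^2+\mathrm{Ric}(a,a)+\nabla_i\big(\langle a_i,\nabla_ja_j\rangle-\langle a_j,\nabla_ja_i\rangle\big). \tag{2.1}$$
Varying the integral of the right side yields (1.2). A solution of (1.2) obeys
$$\tfrac12\Delta|a|^2=|\nabla a|^2+2|Q|^2+\mathrm{Ric}(a,a). \tag{2.2}$$
If $B_1$ is standard, then the mean value inequality and integration against a cut-off function give
$$\sup_{B_1}|a|^2+\int_{B_1}\big(|\nabla a|^2+|Q|^2\big)\le c_0\int_{B_2}|a|^2. \tag{2.3}$$

### b) The relative energy

Work in a standard ball. A *reference form* is a nowhere zero, real, harmonic 1-form $h$ with $|\nabla h|\le|h|$ and $|\nabla^2h|\le|h|$. Given $h$ and a pair $(A,a)$, define
$$\sigma=|h|^{-2}h_ja_j,\qquad b=a-h\sigma,\qquad G_{ij}=\nabla_ia_j-(\nabla_ih_j)\sigma=\nabla_ib_j+h_j\nabla_i\sigma. \tag{2.4}$$
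Note that $h_jb_j=0$. The form $h=0$ also counts as a reference form, with $\sigma=0$, $b=a$ and $G=\nabla a$. Set
$$\Psi=(F,G,Q,b)\qquad\text{and}\qquad\Psi'=(G,Q,b).$$
Since $h$ is harmonic,
$$(d_Aa)_{ij}=G_{ij}-G_{ji}\qquad\text{and}\qquad d_A^*a=-G_{ii}. \tag{2.5}$$
Finally, for a $\mathfrak g_P$-valued tensor $\xi$, let $\mathcal D\xi=(\nabla\xi,[a,\xi])$.

In the next three propositions, all balls and supports lie in the part of the standard ball where $h$ is defined. Nothing is assumed about the size of $a$, $h$ or $\sigma$.

**Proposition 2.1**: *For any pair and any compactly supported function $\chi$,*
$$\int\chi^2|\Psi|^2\le c_0\int\chi^2\mathfrak e+c_0\int(\chi^2+|d\chi|^2)|b|^2.$$

**Proposition 2.2**: *For a solution of (1.2),*
$$\frac d{d\rho}\Big(e^{c_0\rho}\rho^{4-n}\int_{B_\rho(p)}|\Psi|^2\Big)\ge\rho^{3-n}\int_{B_\rho(p)}|\Psi'|^2.$$

**Proposition 2.3**: *There is $\varepsilon_0>0$, depending only on $n$, with the following property. If a solution of (1.2) has $\rho^{4-n}\int_{B_\rho(p)}|\Psi|^2\le\varepsilon_0$, then $|\Psi|\le c_0\rho^{-2}$ on $B_{\rho/4}(p)$. Each $|\mathcal D^k\Psi|$ is then bounded on $B_{\rho/8}(p)$ in terms of $k$, $\rho$, the metric, and bounds for the ratios $|\nabla^lh|/|h|$.*

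These are proved in Sections 2d, 2e and 2f.

### c) First order identities

The symbol $\ell(\cdot)$ denotes an expression that is linear in its arguments and has real tensors as coefficients. The coefficients are polynomials in the Riemann curvature, $h/|h|$, $\nabla h/|h|$ and their covariant derivatives. (Only the curvature appears if $h=0$.) In Lemma 2.4, the coefficients and their first derivatives are bounded by $c_0$. Note that $\mathcal D\ell(\xi)=\ell(\xi,\mathcal D\xi)$.

Let Greek indices run over $1,\dots,n,\bar1,\dots,\bar n$, with $\mathcal D_i=\nabla_i$ and $\mathcal D_{\bar i}=[a_i,\cdot\,]$. Define an antisymmetric tensor $\Omega$ by
$$\Omega_{ij}=F_{ij},\qquad\Omega_{i\bar j}=G_{ij},\qquad\Omega_{\bar i\bar j}=Q_{ij}.$$
When $h=0$, this is the familiar description of $(A,a)$ as a connection in dimension $2n$. The lemma says that subtracting $(\nabla h)\sigma$ changes the Yang–Mills identities only by linear terms with bounded coefficients.

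**Lemma 2.4**: *The first three identities hold for any pair. The fourth holds for solutions of (1.2).*

1) *$|h|\nabla\sigma$ and $\nabla b$ have the form $\ell(G,b)$, while $|h|[a,\sigma]$ and $[a,b]$ have the form $\ell(Q)$.*
2) *$\mathcal D_\alpha\mathcal D_\beta\xi-\mathcal D_\beta\mathcal D_\alpha\xi=[\Omega_{\alpha\beta},\xi]+\ell(\xi,\mathcal D\xi)$.*
3) *$\mathcal D_\alpha\Omega_{\beta\gamma}+\mathcal D_\beta\Omega_{\gamma\alpha}+\mathcal D_\gamma\Omega_{\alpha\beta}=\ell(\Psi')$.*
4) *$\mathcal D_\alpha\Omega_{\alpha\beta}=\ell(\Psi')$.*

***Proof***: Differentiating $h_jb_j=0$ and using (2.4) gives
$$|h|^2\nabla_i\sigma=h_jG_{ij}+(\nabla_ih_j)b_j,\qquad |h|^2[\sigma,a_j]=h_iQ_{ij}.$$
Together with $\nabla_ib_j=G_{ij}-h_j\nabla_i\sigma$ and $[a_i,b_j]=Q_{ij}-h_j[a_i,\sigma]$, these prove 1).

Item 2) is the Ricci identity for two unbarred indices, and the Jacobi identity for two barred ones. The mixed commutator is
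$$[\nabla_ia_j,\xi]=[G_{ij},\xi]+|h|^{-2}(\nabla_ih_j)h_k\,\mathcal D_{\bar k}\xi.$$

Item 3) is the Bianchi identity if no index is barred, and the Jacobi identity if all are. Let $\mathrm{Rm}$ denote the Riemann curvature. By 1), the two remaining cases follow from
$$\nabla_iG_{jk}-\nabla_jG_{ik}=[F_{ij},a_k]+(\mathrm{Rm}_{ij}b)_k-(\nabla_jh_k)\nabla_i\sigma+(\nabla_ih_k)\nabla_j\sigma, \tag{2.6}$$
$$\nabla_iQ_{jk}=[G_{ij},a_k]+[a_j,G_{ik}]+(\nabla_ih_j)[\sigma,a_k]+(\nabla_ih_k)[a_j,\sigma].$$
The Riemann curvature in (2.6) acts on $b$ because its action on $h\sigma$ cancels against the second derivatives of $h$.

Finally, $\Delta h=\mathrm{Ric}(h)$. The equations in (1.2) therefore become
$$\nabla_iG_{ij}=[a_k,Q_{jk}]+\mathrm{Ric}_{jk}b_k-(\nabla_ih_j)\nabla_i\sigma,\qquad \nabla_jF_{ji}=[a_j,G_{ij}]+(\nabla_ih_j)[a_j,\sigma]. \tag{2.7}$$
These and 1) give 4). ∎

### d) Proof of Proposition 2.1

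Define the symmetric bilinear form
$$\mathcal N(Y,Y')=\langle Y_{ii},Y'_{jj}\rangle-\langle Y_{ij},Y'_{ji}\rangle.$$
By (2.5),
$$\mathfrak e=|F|^2+|G|^2+|Q|^2-2\langle F,Q\rangle+\mathcal N(G,G). \tag{2.8}$$
Write $G=\nabla b+V$ with $V_{ij}=h_j\nabla_i\sigma$. The form of $V$ makes $\mathcal N(V,V)=0$. Hence $\mathcal N(G,G)=\mathcal N(\nabla b,Y)$ with $Y=G+V=\ell(G,b)$. Now
$$\mathcal N(\nabla b,Y)=\nabla_i\big(\langle b_i,Y_{jj}\rangle-\langle b_j,Y_{ji}\rangle\big)+\langle b_j,\nabla_iY_{ji}-\nabla_jY_{ii}\rangle.$$
Use (2.6) for $G$, and commute the two derivatives of $\sigma$ for $V$. The result is
$$\nabla_iY_{ji}-\nabla_jY_{ii}=[F_{ij},b_i+2h_i\sigma]+\ell(G,b).$$
Since $F$ is antisymmetric and $Q_{ij}=[b_i,b_j]+h_i[\sigma,b_j]-h_j[\sigma,b_i]$,
$$\langle b_j,[F_{ij},b_i+2h_i\sigma]\rangle=\langle F_{ij},Q_{ij}\rangle=2\langle F,Q\rangle.$$
This cancels the term $-2\langle F,Q\rangle$ in (2.8). Multiply (2.8) by $\chi^2$ and integrate to obtain
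$$\Big|\int\chi^2\big(\mathfrak e-|F|^2-|G|^2-|Q|^2\big)\Big|\le c_0\int\big(\chi^2+|\chi||d\chi|\big)|b|\big(|G|+|b|\big).$$
Young's inequality finishes the proof. ∎

### e) Proof of Proposition 2.2

Write $|\Omega|^2=|F|^2+|G|^2+|Q|^2$ and set
$$T_{ij}=\tfrac12|\Omega|^2\delta_{ij}-\langle\Omega_{i\gamma},\Omega_{j\gamma}\rangle.$$
Each $\mathcal D_{\bar i}$ is pointwise skew-adjoint. Items 4) and 3) of Lemma 2.4, used in this order, then give
$$\nabla_i\langle\Omega_{i\gamma},\Omega_{j\gamma}\rangle=\langle\mathcal D_\alpha\Omega_{\alpha\gamma},\Omega_{j\gamma}\rangle+\langle\Omega_{\alpha\gamma},\mathcal D_\alpha\Omega_{j\gamma}\rangle=\tfrac12\nabla_j|\Omega|^2+O(|\Psi|^2).$$
Thus $|\operatorname{div}T|\le c_0|\Psi|^2$. Also,
$$2\operatorname{trace}T=(n-4)|\Omega|^2+2|G|^2+4|Q|^2,\qquad 2T(\partial_\rho,\partial_\rho)\le|\Omega|^2.$$
Let $x=\rho\,\partial_\rho$ be the radial vector field at $p$, so that $\nabla x=1+O(\rho^2)$. Apply the divergence theorem to $2T(x,\cdot)+|b|^2x$ on $B_\rho$. Since $|\nabla b|\le c_0|\Psi|$, the result is
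$$\rho\int_{\partial B_\rho}|\Psi|^2\ge(n-4-c_0\rho)\int_{B_\rho}|\Psi|^2+\int_{B_\rho}\big(2|G|^2+4|Q|^2+4|b|^2\big).$$
This implies the proposition. ∎

### f) Proof of Proposition 2.3

*Part 1*: Apply $\mathcal D_\alpha$ to Item 3) of Lemma 2.4, commute derivatives using Item 2), and then use Item 4). Differentiate Item 1) to treat $b$. With $\bullet$ denoting a contraction of Lie brackets, the result is
$$\mathcal D_\alpha\mathcal D_\alpha\Psi=\Psi\bullet\Psi+\ell(\Psi,\mathcal D\Psi). \tag{2.9}$$
Skew-adjointness gives $\frac12\Delta|\xi|^2=|\mathcal D\xi|^2+\langle\xi,\mathcal D_\alpha\mathcal D_\alpha\xi\rangle$ for every $\xi$. The function $\phi=|\Psi|^2$ therefore obeys
$$\Delta\phi\ge|\mathcal D\Psi|^2-c_0(\phi^{3/2}+\phi). \tag{2.10}$$

Let $x_1$ maximize $(\frac\rho2-\operatorname{dist}(p,\cdot))^4\phi$ on the closure of $B_{\rho/2}(p)$. Put $2t=\frac\rho2-\operatorname{dist}(p,x_1)$. Then $\phi\le16\phi(x_1)$ on $B_t(x_1)$.

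Suppose that $t^4\phi(x_1)\ge1$, and set $t_1=\phi(x_1)^{-1/4}\le t$. By (2.10), $\Delta\phi\ge-c_0t_1^{-2}\phi$ on $B_{t_1}(x_1)$. The mean value inequality and Proposition 2.2 give
$$1=t_1^4\phi(x_1)\le c_0t_1^{4-n}\int_{B_{t_1}(x_1)}\phi\le c_0\rho^{4-n}\int_{B_{\rho/2}(x_1)}\phi\le c_0\varepsilon_0.$$
This is false if $\varepsilon_0$ is small. Thus $t^4\phi(x_1)<1$, which is the first assertion.

*Part 2*: Differentiate (2.9) and use Item 2) to obtain
$$\mathcal D_\alpha\mathcal D_\alpha\mathcal D^k\Psi=\sum_{l+l'\le k}\mathcal D^l\Psi\bullet\mathcal D^{l'}\Psi+\ell(\Psi,\dots,\mathcal D^{k+1}\Psi).$$
Suppose that the derivatives of order less than $k$ are bounded on a ball, and that $\mathcal D^k\Psi$ is bounded there in $L^2$. For $k=1$ this holds on a ball slightly smaller than $B_{\rho/4}(p)$, by Part 1 and (2.10). Then
$$\Delta|\mathcal D^k\Psi|^2\ge|\mathcal D^{k+1}\Psi|^2-c\,(1+|\mathcal D^k\Psi|^2),$$
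with $c$ depending only on the stated data. On a slightly smaller ball, the mean value inequality bounds $\mathcal D^k\Psi$ pointwise, and integration against a cut-off function bounds $\mathcal D^{k+1}\Psi$ in $L^2$. Induction completes the proof. ∎

## 3. The choice of the harmonic 1-form

Given a real 1-form $h$, let $w_h$ be the pointwise distance from $a$ to the set of forms $h\tau$ with $\tau\in\mathfrak g_P$ of unit length. Where $h\ne0$,
$$w_h^2=|a|^2+|h|^2-2|h_ja_j|=|b|^2+|h|^2(|\sigma|-1)^2. \tag{3.1}$$
The next proposition improves an error that is a small multiple of $R$ to an error that does not involve $R$. It does not use (1.2).

**Proposition 3.1**: *Given $\Lambda\ge1$, there is $\kappa>1$, depending only on $\Lambda$ and $n$, with the following property. Let $(A,a)$ be a pair on a standard ball $B_1$, let $R>0$, and let $h_0$ be a harmonic 1-form on $B_1$. Suppose that*
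$$\big||h_0|-R\big|+|\nabla h_0|+|\nabla^2h_0|\le\tfrac1{10}R,\qquad|a|\le\Lambda R,\qquad\|w_{h_0}\|_{L^2(B_1)}\le\kappa^{-1}R.$$
*Then there is a reference form $h$ on $B_{1/2}$ with $\|h-h_0\|_{C^2}\le\frac1{10}R$ and*
$$\int_{B_{1/2}}w_h^2\le\kappa\Big(1+\int_{B_1}\mathfrak e\Big).$$

Section 3a supplies a linear lemma, and Section 3b proves the proposition.

### a) A linear lemma

Put $t=2n/(n+2)$, so that $L^t_1\subset L^2$ and $L^2_1\subset L^{t/(t-1)}$.

**Lemma 3.2**: *Let $\rho\in[\frac12,1]$ and let $\eta$ be a Lipschitz real 1-form on $B_\rho$. There is a harmonic 1-form $h'$ on $B_\rho$ with $\|\eta-h'\|_{L^2}\le c_0(\|d\eta\|_{L^t}+\|d^*\eta\|_{L^t})$.*

***Proof***: On a Euclidean ball there is an operator $\mathcal K$ on forms with $d\mathcal K+\mathcal Kd=1$ in positive degrees. It is bounded from $L^p$ to $L^p_1$ for $1<p<\infty$ [IL, §4]. Using normal coordinates, it follows that $\eta=d\varphi+\eta'$ with $\varphi\in L^2_1$ and $\|\eta'\|_{L^2}\le c_0\|d\eta\|_{L^t}$.

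Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ vanishes on the boundary and $\Delta\varphi_1=0$. Then
$$\|d\varphi_0\|_{L^2}^2=\int\langle\eta-\eta',d\varphi_0\rangle\le c_0\big(\|d^*\eta\|_{L^t}+\|\eta'\|_{L^2}\big)\|d\varphi_0\|_{L^2}.$$
Take $h'=d\varphi_1$. ∎

### b) Proof of Proposition 3.1

The proof has four steps. In these, $c$ depends only on $\Lambda$ and $n$. Set
$$\epsilon=R^{-1}\Big(1+\int_{B_1}\mathfrak e\Big)^{1/2}\qquad\text{and}\qquad\rho_j=\tfrac12+2^{-j-1}.$$
Steps 1–3 start from a harmonic form $h$ on $B_{\rho_j}$ and a number $x\in[\epsilon,1]$ such that
$$\|h-h_0\|_{C^2}\le\tfrac1{10}R\qquad\text{and}\qquad\|w_h\|_{L^2(B_{\rho_j})}\le Rx.$$
Such an $h$ is a reference form, with $\frac45R\le|h|\le\frac65R$. Write $w=w_h$, and let $B'$ be the ball of radius $\frac12(\rho_j+\rho_{j+1})$.

*Step 1*: Proposition 2.1 gives $\|\Psi\|_{L^2(B')}\le c\,2^jRx$. By (3.1) and Item 1) of Lemma 2.4, $|dw|\le c(|G|+w)$. Also $w\le cR$. The Sobolev and Hölder inequalities therefore give
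$$\|w\|_{L^{2n/(n-2)}(B')}\le c\,2^jRx\qquad\text{and}\qquad\|w\|_{L^n(B')}\le cRx^{2/n}. \tag{3.2}$$
Note that $w\ge\frac25R$ wherever $|\sigma|\le\frac12$.

*Step 2*: Define
$$\psi=\frac{\sigma}{\max(|\sigma|,\frac12)}\qquad\text{and}\qquad\eta=(|\sigma|-1)h+\langle\psi,b\rangle.$$
The real 1-form $\eta$ is Lipschitz on $B'$, and $|\eta|\le2w$. Almost everywhere,
$$\nabla_i\eta_j=(|\sigma|-1)\nabla_ih_j+\langle\psi,G_{ij}\rangle+h_j\big(\nabla_i|\sigma|-\langle\psi,\nabla_i\sigma\rangle\big)+\langle\nabla_i\psi,b_j\rangle.$$
The first term on the right contributes nothing to $d\eta$ or $d^*\eta$, because $h$ is harmonic. By (2.5), the second contributes at most $c\,\mathfrak e^{1/2}$. The third vanishes where $|\sigma|>\frac12$. Since $R|\nabla\sigma|\le c(|G|+w)$, the third and fourth are both bounded by $cR^{-1}w(|G|+w)$.

Now $\frac1t=\frac1n+\frac12$. Hölder's inequality, (3.2) and Lemma 3.2 thus supply a harmonic form $h'$ on $B'$ with
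$$\|\eta-h'\|_{L^2(B')}\le cR\big(\epsilon+2^jx^{1+2/n}\big). \tag{3.3}$$
In particular $\|h'\|_{L^2(B')}\le c\,2^jRx$. Interior estimates for harmonic forms give
$$\|h'\|_{C^2(B_{\rho_{j+1}})}\le c_1\,2^{j(n/2+3)}Rx, \tag{3.4}$$
with $c_1\ge1$ depending only on $\Lambda$ and $n$.

*Step 3*: At each point choose a unit vector $\tau$ with $\sigma=|\sigma|\tau$. Then
$$a-(h+\eta)\tau=b-\langle\psi,b\rangle\tau.$$
Where $|\sigma|\ge\frac12$, the right side is the part of $b$ orthogonal to $\sigma$. In $\mathfrak{su}(2)$ its norm is $|[\sigma,b]|/(2|\sigma|)$. Since $[\sigma,b]=[\sigma,a]$, Lemma 2.4 bounds this by $cR^{-1}|Q|$. As $R^{-1}\le\epsilon\le x$, this region contributes at most $c\,2^jRx^2$ to the $L^2$ norm.

Where $|\sigma|<\frac12$, the right side has norm at most $2w\le cR(w/R)^{n/(n-2)}$. By (3.2), this region contributes at most $cR(2^jx)^{n/(n-2)}$.

Since $n\ge4$, both contributions are at most $c\,4^jRx^{1+2/n}$. Combine them with (3.3), increasing $c_1$ if necessary, to obtain
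$$\|w_{h+h'}\|_{L^2(B')}\le c_1R\big(\epsilon+4^jx^{1+2/n}\big). \tag{3.5}$$
The coefficient of $\epsilon$ here does not depend on $j$.

*Step 4*: Put $\gamma=2^{-n-4}$. Choose $x_0>0$ with $c_1x_0^{2/n}\le\frac12\gamma$ and $c_1x_0\le\frac1{20}$, and set $x_j=\gamma^jx_0$. Require $\kappa\ge x_0^{-1}$.

Starting from $h_0$, construct $h_{j+1}=h_j+h'$ by Steps 1–3 with $x=x_j$, for as long as $c_1\epsilon\le\frac12\gamma x_j$. Since $4^jx_j^{2/n}\le x_0^{2/n}$, the right side of (3.5) is at most $Rx_{j+1}$. By (3.4), $\|h_{j+1}-h_j\|_{C^2}\le2^{-j}R/20$. Hence $h_{j+1}$ again meets the requirements of Step 1.

The process stops because $\epsilon>0$. At the last index, which may be $j=0$, one has
$$\|w_{h_j}\|_{L^2(B_{\rho_j})}\le Rx_j<2c_1\gamma^{-1}R\epsilon.$$
Take $h=h_j$ and $\kappa\ge4c_1^2\gamma^{-2}$. ∎

## 4. The data Z, 𝓘 and ν

This section assumes (1.5) and that $r_m\to\infty$. Let $q_m$ be the real symmetric tensor $r_m^{-2}\langle a_m\otimes a_m\rangle$, and let $u_m$ be its trace.

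By (2.3), $\{q_m\}$ is locally bounded in $L^\infty$ and in $L^2_1$. Pass to a subsequence that converges weakly in $L^2_{1,\mathrm{loc}}$, strongly in $L^2_{\mathrm{loc}}$ and almost everywhere. Call the limit $q$ and its trace $u$. Then $\int_Uu=1$. By (2.2),
$$\tfrac12\Delta u-\langle\mathrm{Ric},q\rangle\ \text{ is a non-negative Radon measure.} \tag{4.1}$$
The identity $2(u_m^2-|q_m|^2)=r_m^{-4}|Q_m|^2$ and (2.3) show that the semidefinite tensor $q$ has rank at most one almost everywhere.

Let $S(p,\rho)$ be the essential supremum of $u$ on $B_\rho(p)$. Define
$$Z=\{p\in X:\ \lim_{\rho\to0}S(p,\rho)=0\}.$$

**Proposition 4.2** below identifies $q$ with $\nu\otimes\nu$. Its proof uses the following criterion.

### a) Balls on which the limit is smooth

**Lemma 4.1**: *There is $\delta\in(0,\frac12)$ depending only on $n$, and for each compact set $K$ there is $\rho_K>0$, with the following property. Suppose that $p\in K$, that $\rho\le\rho_K$, and that*
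$$S(p,\rho)\ge(1-\delta)S(p,4\rho)>0. \tag{4.2}$$
*Then for large $m$ there are harmonic 1-forms $h_m$ on $B_{\rho/2}(p)$ such that:*

- *They are reference forms after $B_\rho(p)$ is rescaled to unit radius.*
- *The integrals of $w_{h_m}^2$ over $B_{\rho/2}(p)$ and of $|\Psi_m|^2$ over $B_{\rho/4}(p)$ are bounded independently of $m$.*
- *The forms $r_m^{-1}h_m$ converge smoothly to a nowhere zero harmonic form $h_\infty$, and $q=h_\infty\otimes h_\infty$.*

***Proof***: Write $S=S(p,4\rho)$. The radius $\rho_K$ is chosen after $\delta$, so that $C\rho_K^2\le\delta$ for each constant $C$ below.

The function $S-u$ is non-negative on $B_{4\rho}$, and $\Delta(S-u)\le CS$ by (4.1). The weak Harnack inequality [GT, Theorem 8.18] and (4.2) give
$$\rho^{-n}\int_{B_{2\rho}}(S-u)\le c_0\delta S. \tag{4.3}$$
Integrate (2.2) against a cut-off function, replacing $u_m$ by $u_m-S$ on the left side. Then (4.3) gives
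$$\limsup_m\ r_m^{-2}\int_{B_\rho}|\nabla a_m|^2\le c_0\delta S\rho^{n-2}.$$
By (2.3), $u_m\le c_0S$ on $B_\rho$ for large $m$. It follows that $\int_{B_\rho}|\nabla q|^2\le c_0\delta S^2\rho^{n-2}$.

Apply the Poincaré inequality in a radially parallel frame. Chebyshev's inequality then finds a point where $q$ has rank one, is close to its mean, and has trace close to $S$. Its value there defines a constant unit covector $\xi_0$ with
$$\rho^{-n}\int_{B_\rho}|q-S\,\xi_0\otimes\xi_0|^2\le c_0\delta S^2. \tag{4.4}$$

Rescale $B_\rho$ to unit radius and put $R=\rho\,r_mS^{1/2}$, so that $|a_m|\le c_0R$. Let $\varphi$ be the harmonic function on $B_2$ whose boundary values are those of the linear function defined by $\xi_0$. Schauder estimates make $d\varphi$ as close to $\xi_0$ in $C^2(B_1)$ as desired when $\rho_K$ is small. Take $h_0=R\,d\varphi$.

By the first formula in (3.1), $R^{-2}w_{h_0}^2$ is a continuous function of the frame components of $S^{-1}q_m$ and $d\varphi$. This function vanishes at $(\xi_0\otimes\xi_0,\xi_0)$. So (4.4) gives $\|w_{h_0}\|_{L^2}\le\kappa^{-1}R$ for large $m$, provided that $\delta$ and then $\rho_K$ are small. Propositions 3.1 and 2.1 now supply $h_m$ and the first two bullets.

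For the third, note that
$$\big|\langle a_m\otimes a_m\rangle-h_m\otimes h_m\big|\le w_{h_m}(|a_m|+|h_m|).$$
Any subsequential limit $h_\infty$ of $r_m^{-1}h_m$ therefore obeys $q=h_\infty\otimes h_\infty$. The bound on $h_m-h_0$ shows that $h_\infty$ is nowhere zero and fixes its sign. Thus the whole sequence converges. ∎

### b) The ℤ/2 harmonic 1-form

**Proposition 4.2**: *The set $Z$ belongs to a ℤ/2 harmonic 1-form $(Z,\mathcal I,\nu)$ with $q=\nu\otimes\nu$.*

***Proof***: The proof has three parts.

*Part 1*: If $p\notin Z$, then $S(p,\rho)$ decreases to a positive limit, so (4.2) holds for small $\rho$. By Lemma 4.1, $q$ is the square of a nowhere zero harmonic form near $p$. Hence $Z$ is closed, and these local square roots define $\mathcal I$ and $\nu$ on $X-Z$. Since $u=0$ almost everywhere on $Z$, one can set $q=0$ there.

If $p\in Z\cap K$, then Lemma 4.1 shows that (4.2) fails for every $\rho\le\rho_K$. Thus $S(p,\rho)\le(1-\delta)S(p,4\rho)$ for all such $\rho$. Iterating gives, locally,
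$$|\nu|\le C\operatorname{dist}(\cdot,Z)^{\upsilon},\qquad\text{where }4^{-2\upsilon}=1-\delta.$$
The bundle $\mathcal I$ is trivial on small balls that miss $Z$. The interior gradient estimate on such balls gives $|\nabla\nu|\le C\operatorname{dist}(\cdot,Z)^{\upsilon-1}$. These two bounds make $|\nu|$ locally Hölder continuous.

The measure in (4.1) equals $|\nabla\nu|^2d\mathrm{vol}$ on $X-Z$. So $|\nabla\nu|$ is locally square integrable on $X$.

*Part 2*: It remains to show that $Z$ has measure zero. This part derives the identities that are needed. Here $\ell$ involves only the Riemann curvature. On $X-Z$,
$$\tfrac12\Delta q_{ij}=\nabla_k\nu_i\nabla_k\nu_j+\ell(q). \tag{4.5}$$
This holds on all of $X$ as an identity of distributions. To see why, multiply a test tensor by $\chi(|\nu|/\epsilon)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The resulting error is bounded by a multiple of the integral of $|\nabla\nu|^2$ over the part of a compact set where $0<|\nu|\le2\epsilon$. That integral tends to zero. Also, $\nabla q=0$ almost everywhere on $Z$.

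The $L^2_1$ tensor $\Pi_{ij}=\frac12u\,\delta_{ij}-q_{ij}$ has zero divergence because $\nu$ is harmonic. Since $\nabla\nu$ is symmetric, (4.5) says that
$$T^\nu_{ij}:=\tfrac12|\nabla\nu|^2\delta_{ij}-\nabla_i\nu_k\nabla_j\nu_k=\tfrac12\Delta\Pi_{ij}+\ell(q).$$
Commuting the divergence with $\Delta$ shows that $\operatorname{div}T^\nu=\ell(q,\nabla q)$ as distributions. Hence
$$|\operatorname{div}T^\nu|\le C(|\nu|^2+|\nu||\nabla\nu|). \tag{4.6}$$

*Part 3*: The rest is Almgren's frequency argument, as in [T3]. Fix a center, take $\rho$ below a locally uniform radius $\rho_0$, and put
$$H=\int_{\partial B_\rho}u,\qquad D=\int_{B_\rho}\big(|\nabla\nu|^2+\mathrm{Ric}(\nu,\nu)\big).$$
Testing (4.1) against $\rho^2-\operatorname{dist}^2$ gives $\int_{B_\rho}u\le c_0\rho H$. The trace of (4.5) gives $D=\int_{\partial B_\rho}\langle\nu,\nabla_\rho\nu\rangle$. Using these, and testing (4.6) against the radial vector field, one finds for almost every $\rho$ that
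$$H'=\tfrac{n-1}\rho H+2D+O(\rho H),\qquad D'=\tfrac{n-2}\rho D+2\int_{\partial B_\rho}|\nabla_\rho\nu|^2+O(\rho|D|+H).$$
Where $H>0$, the Cauchy–Schwarz inequality shows that $N=\rho D/H$ obeys $N'\ge-C\rho(1+|N|)$. So $N$ stays bounded above as $\rho$ decreases. If $H$ is positive at one radius, it is therefore bounded below by a multiple of a power of $\rho$ at all smaller radii.

Consequently, if $\nu$ vanishes to infinite order at a point, then it vanishes on the ball of radius $\rho_0$ about that point. The set of such points is open and closed. It is empty because $\int_Uu=1$.

At a Lebesgue density point $p$ of $Z$, the mean value inequality would give $S(p,\rho)=o(S(p,2\rho))$. This is vanishing to infinite order. Thus $Z$ has measure zero. ∎

## 5. The set Θ and the connection $A_\Delta$

This section completes the proof of Theorem 1.1. Pass to a subsequence along which $\mathfrak e_m\,d\mathrm{vol}$ converges to $\lambda$ and $\{r_m\}$ either is bounded or diverges.

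In the bounded case, take $Z=\emptyset$ and $h_m=0$. Then $|\Psi_m|^2$ is locally bounded in $L^1$, by (2.3) and the inequality $|F|^2\le2\mathfrak e+2|Q|^2$. In the divergent case, use Section 4.

In both cases, $X-Z$ is covered by countably many balls with the following property. After rescaling, each is standard and carries reference forms $h_m$ with $\int|\Psi_m|^2$ bounded. Pass to a diagonal subsequence so that, on each ball, $|\Psi_m|^2d\mathrm{vol}$ and $|\Psi'_m|^2d\mathrm{vol}$ converge to measures $\hat\lambda$ and $\lambda'$.

### a) The set Θ

Proposition 2.2 passes to the limit. It shows that $\hat\lambda$ has a finite density at each point, and that
$$\int_0\rho^{3-n}\lambda'(B_\rho(p))\,d\rho<\infty.$$
Since $\lambda'(B_\rho(p))$ increases with $\rho$, the density of $\lambda'$ is zero at every point. By (2.5),
$$\big|\mathfrak e-|\Psi|^2\big|\le c_0|\Psi||\Psi'|.$$
Hence $\lambda$ has the same density as $\hat\lambda$ at each point.

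If this density is less than $\varepsilon_0$ at $p$, then Proposition 2.3 bounds $\Psi_m$ on a fixed ball about $p$ for all large $m$. The density is then zero on that ball. Thus $\Theta$ is closed in $X-Z$, and the density is at least $\varepsilon_0$ at each of its points.

The standard comparisons between densities and Hausdorff measure now give
$$\mathcal H^{n-4}(\Theta\cap K)\le c_0\lambda(K)\qquad\text{and}\qquad\lambda'(\Theta)=0. \tag{5.1}$$
By the differentiation theorem, the restriction of $\lambda$ to $\Theta$ has positive, finite density at $\lambda$-almost every point of $\Theta$. Preiss's theorem [P] states that a measure in Euclidean space with this property is rectifiable. Apply it after a local isometric embedding of $X$. With (5.1), it shows that $\Theta$ is rectifiable.

### b) Convergence away from Z and Θ

Proposition 2.3 bounds every $\mathcal D^k\Psi_m$ near each point of $X-(Z\cup\Theta)$. In particular it bounds all covariant derivatives of $F_m$. Uhlenbeck's local gauges [U] and the patching argument in [DK, §4.4.2] then supply a subsequence, the automorphisms $g_m$ and the connection $A_\Delta$. The $g_m$ are omitted from the notation below.

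If $\{r_m\}$ is bounded, then $a_m=b_m$ is locally bounded with all of its derivatives. A further subsequence gives alternative 1). Assume from now on that $r_m\to\infty$. The remaining assertions are proved in three parts.

*Part 1*: Locally, $|h_m|$ is comparable to $r_m$. Item 1) of Lemma 2.4 gives $\nabla^k\sigma_m=O(r_m^{-1})$ for $k\ge1$. By (3.1) and Lemma 4.1, $|\sigma_m|\to1$. A subsequence of $\{\sigma_m\}$ therefore converges smoothly to a parallel unit section $\sigma_\Delta$.

The $b_m$ are bounded with all their derivatives, so $r_m^{-1}a_m\to h_\infty\sigma_\Delta$ smoothly. On overlaps, $h_\infty$ and $\sigma_\Delta$ change by the same sign. This proves Item 2a).

Item 2a) gives uniform convergence of $r_m^{-1}|a_m|$ on the part of a compact set disjoint from $\Theta$ where $|\nu|\ge\epsilon$. On the part where $|\nu|\le\epsilon$, apply (2.3) on small balls and use the continuity of $|\nu|$. This gives $r_m^{-1}|a_m|\le c_0\epsilon$ there for large $m$, and Item 2b) follows.

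*Part 2*: Take a subsequence along which the $\Psi_m$ converge smoothly. The bound on $\mathcal D\Psi_m$ gives
$$[\sigma_m,\Psi_m]=|h_m|^{-2}h_{m,j}[a_{m,j},\Psi_m]=O(r_m^{-1}).$$
So the limit of $\Psi_m$ is a real tensor times $\sigma_\Delta$. Also $\langle\sigma,Q_{ij}\rangle=\langle[\sigma,b_i],b_j\rangle$ tends to zero, and hence $Q_m\to0$. With (2.5), this defines the limits $f\sigma_\Delta$, $f'\sigma_\Delta$ and $\mu\sigma_\Delta$ of $F_m$, $d_{A_m}a_m$ and $d_{A_m}^*a_m$.

Now $d_AF=0$. Each of
$$d_A^*F,\qquad d_Ad_Aa,\qquad(d_A^*d_A+d_Ad_A^*)a$$
is a sum of terms of the form $\ell(Q)$ and contractions of $[a,\Psi]$. For the first this is (2.7). For the second it is $d_Ad_Aa=[F\wedge a]$. For the third it follows from the Weitzenböck formula and (1.2). Furthermore,
$$\langle\sigma,[a_j,\Psi]\rangle=\langle[\sigma,a_j],\Psi\rangle=O(r_m^{-1}).$$
Taking the component along $\sigma_m$ and passing to the limit gives the equations in Item 2c) on $X-(Z\cup\Theta)$.

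*Part 3*: These equations say that $d+d^*$ annihilates $f$ and $f'+\mu$. By Fatou's lemma, both forms are square integrable near $\Theta$.

By (5.1), compact subsets of $\Theta$ have zero $L^2_1$ capacity. So there are bounded cut-off functions that vanish near such a set, tend to 1 almost everywhere, and have gradients tending to zero in $L^2$. These show that the equations hold across $\Theta$ in the sense of distributions. Elliptic regularity extends the forms smoothly to $X-Z$. ∎

## 6. The Haydys–Witten equations

### a) Reduction to Theorem 1.1

Let $(A,a)$ be any pair on $I\times J\times M$ for which $a$ has no $ds$ or $dy$ component. The Bianchi identity $\nabla_sF_{yi}-\nabla_yF_{si}=-\nabla_iF_{sy}$ gives
$$\int_M\big(\langle F_y,\nabla_sa\rangle-\langle F_s,\nabla_ya\rangle-\langle F_{sy},d_A^*a\rangle\big)=\partial_s\int_M\langle F_y,a\rangle-\partial_y\int_M\langle F_s,a\rangle.$$
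Expanding the squares then yields
$$\begin{aligned}\int_M\big(|\mathcal F_s+i\mathcal F_y+\overline{\mathcal B}|^2+|F_{sy}-d_A^*a|^2\big)=\int_M\mathfrak e&+2\operatorname{Re}(\partial_s+i\partial_y)\mathfrak{cs}\\&+2\partial_s\int_M\langle F_y,a\rangle-2\partial_y\int_M\langle F_s,a\rangle.\end{aligned}$$
So a solution of (1.3) minimizes the energy among compactly supported variations of this sort. This gives all of (1.2) except the $ds$ and $dy$ components of its first equation. Those hold trivially because the metric is a product.

Next, $|\nabla_sa|^2+|\nabla_ya|^2\le|d_Aa|^2\le\mathfrak e$. The function $(s,y)\mapsto\|a_m\|_{L^2(M)}$ therefore has its gradient locally bounded in $L^2$. The Poincaré inequality on rectangles gives (1.5), so Theorem 1.1 applies.

If $r_m\to\infty$, the same bound shows that $\partial_sq_m$ and $\partial_yq_m$ tend to zero in $L^2_{\mathrm{loc}}$. As $q_m$ has only components along $M$, the tensor $q=\nu\otimes\nu$ is pulled back from $M$. This proves the first bullet of Theorem 1.2.

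### b) The bubbling lines

The remaining two bullets are proved in four steps. Fix a line $L=\{s_0\}\times J\times\{x_0\}$ that is not contained in $Z$. By the first bullet, it is disjoint from $Z$. Fix a compact interval $J'\subset J$. Let $B^4_\rho$ be the ball of radius $\rho$ about $(s_0,x_0)$ in $I\times M$, and let $\mathcal T_\rho$ be the closure of $B^4_\rho\times J'$.

*Step 1*: Put $\mathfrak k=|d_Aa|^2+|d_A^*a|^2+|Q|^2$, which is at most $c_0|\Psi'|^2$. Pass to a subsequence so that $\mathfrak k_m\,d\mathrm{vol}$ converges on $X-Z$ to a measure $\omega$. This step proves that
$$\omega(\mathcal T_\rho)=o(\rho^2). \tag{6.1}$$
In alternative 2), $\omega(\Theta)=0$ by (5.1). Off $\Theta$, the measure $\omega$ is $(|f'|^2+\mu^2)\,d\mathrm{vol}$, and this function is locally bounded on $X-Z$. So $\omega(\mathcal T_\rho)=O(\rho^4)$.

In alternative 1), $|a_m|$ is locally bounded. Integrate (2.2) against a cut-off Green's function with pole at $p$. This bounds the integral of $\operatorname{dist}(p,\cdot)^{-3}\,d\omega$ over a fixed ball about $p$, locally uniformly in $p$. Integrate this bound over $p$ in a segment of $L$ slightly longer than $J'$. The result is that $\operatorname{dist}(\cdot,L)^{-2}$ is $\omega$-integrable on a thin tube, which implies (6.1).

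*Step 2*: The closed 4-form $\langle F\wedge F\rangle$ is dual to a divergence free vector field $\mathcal J$. Choose the sign so that
$$\mathcal J^y=-2\langle F_s,*F_M\rangle=|F_s|^2+|F_M|^2-|F_s+*F_M|^2.$$
Each term in the other components of $\mathcal J$ has a factor $F_y$ or $F_{sy}$. The equations in (1.3) bound $F_y$, $F_{sy}$ and $F_s+*F_M$ by $c_0\mathfrak k^{1/2}$. Since $\mathfrak e=|F|^2-2\langle F,Q\rangle+\mathfrak k$, it follows that
$$|\mathcal J-\mathfrak e\,\partial_y|+\big||F_s|^2-\tfrac12\mathfrak e\big|\le c_0\big(\mathfrak k+(\mathfrak k\mathfrak e)^{1/2}\big). \tag{6.2}$$
By (6.1) and the Cauchy–Schwarz inequality,
$$\limsup_m\int_{\mathcal T_\rho}\big(\mathfrak k_m+(\mathfrak k_m\mathfrak e_m)^{1/2}\big)=o(\rho). \tag{6.3}$$

Let $\chi_\rho$ be a cut-off function on $B^4_\rho$ that equals 1 on $B^4_{\rho/2}$ and has $|d\chi_\rho|\le c_0/\rho$. Let $\psi_\rho$ be functions of $y$ supported in $J'$ with $|\psi_\rho|\le C$ and $|\psi_\rho'|\le C/\rho$. The pairing of $\mathcal J_m$ with $d(\chi_\rho\psi_\rho)$ has integral zero. Hence (6.2) and (6.3) give
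$$\lim_{\rho\to0}\int\chi_\rho\,\psi_\rho'\,d\lambda=0. \tag{6.4}$$

*Step 3*: Take $\psi_\rho$ independent of $\rho$ in (6.4). Since $J'$ is arbitrary, the restriction of $\lambda$ to $L$ is $c_L\,dy$ for a constant $c_L\ge0$. If $c_L>0$, then $L\subset\Theta$ by the definition of $\Theta$.

Conversely, suppose that $p\in L\cap\Theta$ has $y$-coordinate $y_0$ in the interior of $J'$. Choose a non-negative bump function $\zeta$ that equals 1 on $[-1,1]$. Choose $\zeta_0$ supported in $J'$ with the same integral. Use (6.4) with
$$\psi_\rho'=\rho^{-1}\zeta\big((y-y_0)/\rho\big)-\zeta_0(y).$$
The result is
$$\tfrac12\varepsilon_0\le\lim_{\rho\to0}\rho^{-1}\lambda(B_{\rho/2}(p))\le c_L\int\zeta.$$
Thus $\Theta$ is a union of lines, each with $c_L\ge c_0^{-1}$. Since $\lambda$ is finite on compact sets, only finitely many of them lie over a compact subinterval of $I$.

*Step 4*: Let $L\subset\Theta$, and choose $\rho$ so that $\mathcal T_\rho$ misses $Z$ and meets $\Theta$ only along $L$. Put
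$$\Phi_m(y)=\int_{B^4_\rho\times\{y\}}\mathcal J_m^y.$$
By the divergence theorem, $\Phi_m'(y)$ is an integral over $\partial B^4_\rho\times\{y\}$, so it converges uniformly. The averages of $\Phi_m$ in $y$ are computed by (6.2), (6.3) and the smooth convergence off $L$. Let $\mathcal J_\Delta$ denote the vector field defined by $A_\Delta$. It follows that, for almost every $y$,
$$\Phi_m(y)\to c_L+\int_{B^4_\rho\times\{y\}}\mathcal J_\Delta^y. \tag{6.5}$$
Fix such a $y$ for which $F_{A_\Delta}$ is square integrable on the slice. Smooth convergence on annuli shows that (6.5) then holds for all smaller $\rho$ too.

Modulo $4\pi^2\mathbb Z$, the number $\Phi_m(y)$ is the Chern–Simons invariant of $A_m$ on $\partial B^4_\rho\times\{y\}$. So the right side of (6.5) is congruent to the corresponding invariant of $A_\Delta$.

Choose radii $\rho_l\to0$ with $\rho_l\int_{\partial B^4_{\rho_l}\times\{y\}}|F_{A_\Delta}|^2\to0$. After rescaling to the unit 3-sphere, the restrictions of $A_\Delta$ have curvature tending to zero in $L^2$. By [U], a subsequence converges weakly in $L^2_1$, modulo gauge, to the trivial connection. Their Chern–Simons invariants therefore tend to zero modulo $4\pi^2\mathbb Z$. The integral in (6.5) also tends to zero. Hence $c_L\in4\pi^2\mathbb Z$, which completes the proof of Theorem 1.2. ∎

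### c) Proof of Theorem 1.3

In the rotated frame, (1.4) reads
$$\mathcal F_{e_1}=-\big(i\mathcal F_{e_2}+e^{-i\theta}\overline{\mathcal B}\big).$$
Take the squared norm of both sides and use $F_{sy}=d_A^*a$. This gives
$$\int_M\mathfrak e=2\int_M|\iota_{e_1}\mathcal F|^2+2\,\partial_{e_2}W.$$
Integrate along the lines parallel to $e_2$ and use (1.6). The energy over any strip of unit width parallel to $e_2$ is then at most $4E$. So Theorem 1.2 applies.

Suppose that $\Theta$ contains a line $L$. By (1.3) and (6.2), the function $|\iota_{e_1}\mathcal F|^2$ differs from $\frac12\cos^2\theta\;\mathfrak e$ by at most $c_0(\mathfrak k+(\mathfrak k\mathfrak e)^{1/2})$. Integrate over $\mathcal T_\rho$, let $m\to\infty$, and then let $\rho\to0$. By (6.3) and (1.6),
$$\tfrac12\,c_L\cos^2\theta\,|J'|\le E.$$
This is impossible because $J'$ can be arbitrarily long. Thus $\Theta$ is empty.

If $M$ has no ℤ/2 harmonic 1-form, then the first bullet of Theorem 1.2 excludes alternative 2). A subsequence therefore converges smoothly on all of $X$ modulo automorphisms of $P$.

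Finally, suppose that $a$, $F$ or one of their covariant derivatives were unbounded along a sequence of solutions and points. The conditions in (1.6) are invariant under translations of $\mathbb R^2$, so the points can be moved into $\{0\}\times M$. This contradicts the convergence just proved. ∎
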